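\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mut}{\widetilde\mu}
\newcommand{\pt}{\par\smallskip\noindent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Realizability of $n$ Moments on $\N_0$\\ with $\lfloor n/2\rfloor$ Integer Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give, for every $n$, a test which decides whether $n$ real numbers are
the first moments of a probability measure on $\N_0$, or on $\Z$. It takes
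at most $k=\lfloor n/2\rfloor$ integer parts and otherwise uses a number of
algebraic operations polynomial in $n$, however large the moments are. We
prove that no semialgebraic criterion can manage with fewer integer parts.
The test extends the Percus--Yamada condition to all orders and replaces a
recursion of Infusino, Kuna, Lebowitz and Speer which has up to $k!$ stages.
For an arbitrary unbounded closed subset of the half line, known only through
rounding to its nearest points, we show that the number of roundings needed
to find the least admissible $n$th moment is exactly $k(k+1)/2$ in the worst
case.
\end{abstract}

{\small
\noindent\textbf{Keywords:} truncated moment problem; discrete moment problem;
principal representation

\noindent\textbf{Mathematics Subject Classification:} 44A60, 65D32, 68Q25}

\section{Introduction}\label{intro}

Let $m=m^{(n)}=(m_1,\ldots,m_n)$ be a real vector, and put $m_0=1$ and
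$m^{(j)}=(m_1,\ldots,m_j)$. We call $m$ \emph{realizable} on a closed set
$K\subset\R$ if its entries are the first $n$ moments of a probability measure
on $K$. How simple can a necessary and sufficient condition for realizability
on $\N_0=\{0,1,2,\ldots\}$ be?

On $\R$ and on $\R_+=[0,\infty)$ the answer is given by Hankel matrices
\cite{CF}. On a finite union of intervals one uses a localized Hankel matrix
for each product of the polynomials defining the set (see \cite{KN,NZ}). On a
finite set the problem is a linear program, studied in detail by Pr\'ekopa
\cite{Pr}. On $\N_0$ there are infinitely many irredundant inequalities, and
one must find the one which matters for the given $m$. For $n=2$ and $m_1>0$ a
single integer part does this. The result is the Percus--Yamada condition
(see \cite{Ya,IKLS})
\begin{equation}\label{PY}
 m_2-(2z+1)m_1+z(z+1)\ge0,\qquad z=\lfloor m_1\rfloor .
\end{equation}

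General $n$ was treated by Infusino, Kuna, Lebowitz and Speer \cite{IKLS}.
Following them, we write $L_Q(m)=\sum_iq_im_i$ for $Q=\sum_iq_ix^i$, and call
$m$ \emph{I-realizable} if it is interior to the set of realizable vectors.
Let $\mathcal P_n$ consist of the monic polynomials of degree $n$ which are
nonnegative on $\N_0$ and have $n$ distinct zeros there. They prove that if
$m^{(n-1)}$ is I-realizable then $L_P(m)$ attains its minimum over
$\mathcal P_n$ at some $P_n^{(m)}$, and that $m$ is realizable exactly when
this minimum is nonnegative \cite[Theorem~4.4]{IKLS}. They give formulas for
$P_n^{(m)}$ when $n\le5$; those for $n=4,5$ contain four integer parts. For
larger $n$ they round the nodes of a Gauss quadrature formula. One of these
nodes yields a correct pair of zeros of $P_n^{(m)}$, but it is not known
which, so the recursion branches and has up to $\lfloor n/2\rfloor!$ stages
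\cite[Section~6.1]{IKLS}. Infusino and Onnis \cite{IO} have recently adapted
this recursion to $\Z$.

We show that for every $n$ there is a condition of the same kind as
\eqref{PY}, with one integer part for every two moments. Throughout,
\[
 n=2k+\eps,\qquad k\ge1,\quad \eps\in\{0,1\}.
\]
We construct semialgebraic functions $y_1,\ldots,y_k$ such that, with
\[
 z_1=\lfloor y_1(m)\rfloor,\quad z_2=\lfloor y_2(m,z_1)\rfloor,\quad\ldots,\quad
 z_k=\lfloor y_k(m,z_1,\ldots,z_{k-1})\rfloor,
\]
realizability on $\N_0$ is a semialgebraic condition on $(m,z_1,\ldots,z_k)$.
No hypothesis on $m^{(n-1)}$ is needed. The whole test, including the
computation of $P_n^{(m)}$, takes $O(n^{13/2})$ \emph{algebraic operations}.
By this we mean arithmetic operations, comparisons, and extractions of the
zeros of a polynomial of degree at most $k$ whose zeros are real and simple.
We also prove that the number $k$ of integer parts is the least possible, even
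if arbitrary semialgebraic functions are allowed. The same holds on $\Z$.
These statements form our main result, Theorem~\ref{main}.

In \cite[Section~8]{IKLS} the recursion is extended to discrete sets
$K\subset\R_+$, with the integer part replaced by rounding to the neighboring
points of $K$. Here too we find the exact cost (Theorem~\ref{general}). For
every unbounded closed $K$ with least element $0$, discrete or not, the least
admissible value of $m_n$ can be found with $k(k+1)/2$ roundings and $O(n^6)$
algebraic operations, and no deterministic procedure always succeeds with
fewer roundings. We do not claim that the exponents $13/2$ and $6$ are optimal.

Several of our tools come from earlier work. Principal representations, and
the monotone motion of their atoms, belong to the classical theory of Markov
and Krein \cite{KS,KN}. Computing them by continuation through increasing
orders is an idea used on an interval by Huybrechs \cite{Hu}. The fact that
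the Gauss nodes reveal one correct gap is \cite[Corollary~6.4]{IKLS}; to
iterate it without branching we keep all the gaps found, as in Clarkson's
algorithm for linear programming \cite{Cl}. The step from $k(k+1)/2$ to $k$
rests on a new selection rule: the node whose neighborhood of radius about
$\sqrt k$ is the most costly to avoid lies within that distance of an atom of
the extremal measure on the lattice.

Section~\ref{principal} reduces realizability to finding one measure, and
Section~\ref{gaps} constructs this measure, first on sets with finitely many
gaps. The main theorem is proved in Section~\ref{lattice}. General closed sets
are treated in Section~\ref{closed}, with the construction behind the lower
bound given in the appendix.

\section{Realizability and principal measures}\label{principal}

A realizable vector is always realized by a finitely supported measure on the
same set \cite{BT}, so from now on \emph{measure} means finitely supported
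nonnegative measure. We will often use that two measures on a common set of
$d$ points coincide if their moments of order less than $d$ do.

Call a closed set $F\subset\R$ \emph{admissible} if it is unbounded above and
below. Its \emph{gaps} are the components of $\R\setminus F$. A \emph{block} of
$F$ is either a set $\{z\}$ with $z\in F$ or a set $\{a,b\}$ with $(a,b)$ a
gap. The \emph{quadratic} of the block is $(x-z)^2$ or $(x-a)(x-b)$,
respectively; it is nonnegative on $F$.

For $z\in F$ let $z^+=\inf F\cap(z,\infty)$. The \emph{greedy cover} of a
finite set $Z\subset F$ consists of the disjoint blocks
$\{\zeta_i,\zeta_i^+\}$, where
\begin{equation}\label{greedy}
 \zeta_1=\min Z,\qquad \zeta_{i+1}=\min\{z\in Z\mid z>\zeta_i^+\}.
\end{equation}
No block contains two of the $\zeta_i$, so no cover of $Z$ has fewer blocks.

Fix a linear functional $L$ on the polynomials of degree at most $2k-1$. A
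measure $\sigma$ \emph{represents $L$ to degree $d$} if $\int g\,d\sigma=L(g)$
whenever $\deg g\le d$; for $d=2k-1$ we just say that it represents $L$. Put
\[
 h(F)=\inf\Bigl\{\int x^{2k}\,d\sigma\Bigm|\sigma\text{ is a measure on $F$
 representing }L\Bigr\},
\]
with $h(F)=\infty$ if there is no such measure.

\begin{definition}
Let $0\le j\le k$. A measure $\mu$ on $F$ is \emph{principal of order $j$} if
it represents $L$ to degree $2j-1$ and its support can be covered by at most
$j$ blocks. When no order is mentioned, $j=k$.
\end{definition}

Given such a $\mu$, partition its support into $d\le j$ blocks and multiply
the product of their quadratics by $(x^2+1)^{j-d}$. We call the result $P$ a
\emph{polynomial of $\mu$}. It is monic of degree $2j$ and nonnegative on $F$,
and its real zeros are exactly the atoms of $\mu$. If $j=k$, then for every
measure $\sigma$ on $\R$ representing $L$,
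\begin{equation}\label{diff}
 \int P\,d\sigma=\int x^{2k}\,d\sigma-\int x^{2k}\,d\mu .
\end{equation}

\begin{lemma}\label{extremal}
Let $\mu$ be principal on $F$ and let $\sigma\ne\mu$ be a measure on $F$
representing $L$. Then:
\pt (a) $\int x^{2k}d\sigma>\int x^{2k}d\mu$. Hence $\mu$ is the only
principal measure on $F$, and $h(F)=\int x^{2k}d\mu$.
\pt (b) $\supp\mu$ lies in the convex hull of $\supp\sigma$.
\end{lemma}

\begin{proof}
Let $P$ be a polynomial of $\mu$. As $\mu$ has at most $2k$ atoms, $\sigma$ has
an atom outside $\supp\mu$, and $P>0$ there. Now \eqref{diff} gives (a).

Let $c$ be the least atom of $\mu$, and suppose that
$\supp\sigma\subset(c,\infty)$. The polynomial $Q=P/(x-c)$ has degree $2k-1$
and $\int Q\,d\sigma>0$. But $\int Q\,d\mu=P'(c)\mu(\{c\})\le0$, since $P>0$ to
the left of $c$. This is a contradiction. The largest atom is handled by
reflection.
\end{proof}

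The following existence theorem is proved in Section~\ref{infinite}.

\begin{theorem}\label{exist}
If $F$ is admissible and $h(F)<\infty$ then there is a principal measure
on~$F$.
\end{theorem}

Now let $K$ be closed and unbounded above. The realizable vectors of length
$j$ form the convex hull of $\{(x,\ldots,x^j)\mid x\in K\}$. By the separation
theorem, $m^{(j)}$ is therefore I-realizable if and only if
\begin{equation}\label{interior}
 L_Q(m)>0\quad\text{for all $Q\ne0$ with $\deg Q\le j$ and $Q\ge0$ on $K$.}
\end{equation}
This can be checked by the classical device of an index (cf.\ \cite{KS}). The
\emph{runs} of a finite set $Z\subset K$ are its maximal subsets of the form
$K\cap I$ with $I$ an interval. Let $\ind Z$ be the sum of the sizes of the
runs, each rounded up to an even number, except that a run containing the
least element of $K$ is not rounded.

\begin{lemma}\label{index}
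The least degree of a nonzero polynomial which is nonnegative on $K$ and
vanishes on $Z$ is $\ind Z$.
\end{lemma}

\begin{proof}
Take $\prod_{z\in Z}(x-z)$ and repeat one factor for each run whose size was
rounded up. This gives such a polynomial of degree $\ind Z$. Conversely, let
$Q$ be any such polynomial and $Z'\supset Z$ its zero set in $K$. There are
points with $Q>0$ between consecutive runs of $Z'$, after the last run, and
before the first run unless that run contains $\min K$. Between two such
points $Q$ has an even number of zeros, counted with multiplicity, so
$\deg Q\ge\ind Z'$. Finally, adding a point to a set merges runs of sizes
$a,b\ge0$ into one of size $a+b+1$, which does not lower the index. Thus
$\ind Z'\ge\ind Z$.
\end{proof}

\begin{theorem}\label{reduce}
Let $F$ be admissible.
\pt (a) Suppose that $0\in F$, let $K=F\cap\R_+$, and take
$L(g)=L_{x^\eps g}(m)$. Then $m^{(n-1)}$ is realizable on $K$ if and only if
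there is a principal measure $\mu$ on $F$ and
\[
 \mut=\begin{cases}\mu,&n\text{ even},\\
 x^{-1}\mu+\bigl(1-\int x^{-1}d\mu\bigr)\delta_0,&n\text{ odd},\end{cases}
\]
is a well defined probability measure on $K$. In that case $m^{(n-1)}$ is
I-realizable if and only if $\ind\supp\mut\ge n$, and $m^{(n)}$ is realizable
if and only if
\begin{equation}\label{crit}
 m_n=h(F),\qquad\text{or}\qquad m_n>h(F)\ \text{ and }\ \ind\supp\mut\ge n.
\end{equation}
\pt (b) Let $K=F$ and take $L(g)=L_g(m)$. Then $m^{(n)}$ is realizable on $K$
if and only if there is a principal measure $\mu$ on $F$ and either $\mu$
realizes $m^{(n)}$, or $m_{2k}>h(F)$ and $\ind\supp\mu\ge2k$.
\end{theorem}

\begin{proof}
(a) Whenever $\mut$ is defined, its moments of orders $0,\ldots,n$ are
$m_0,\ldots,m_{n-1},h(F)$. Suppose that $\sigma$ realizes $m^{(n-1)}$ on $K$.
Then $x^\eps\sigma$ represents $L$, so $\mu$ exists and
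$h(F)\le\int x^nd\sigma$. By Lemma~\ref{extremal}(b) the atoms of $\mu$ are
nonnegative, and positive if $n$ is odd. In the odd case a polynomial $P$ of
$\mu$ has degree $n-1$ and $P(0)>0$, and
$\mut(\{0\})P(0)=\int P\,d\sigma\ge0$. This proves the first assertion. The
second follows from \eqref{interior} and Lemma~\ref{index}.

If $\ind\supp\mut<n$, all measures realizing $m^{(n-1)}$ are supported on the
zeros of one nonzero polynomial of degree less than $n$, so they all equal
$\mut$. It remains to treat $\ind\supp\mut\ge n$ and $m_n>h(F)$. Let $Q\ne0$ be
nonnegative on $K$ with $\deg Q\le n$. Its coefficient $c$ of $x^n$ is
nonnegative, and
\begin{equation}\label{LQ}
 L_Q(m)=\int Q\,d\mut+c\,\bigl(m_n-h(F)\bigr).
\end{equation}
Both terms are nonnegative, and the first is positive if $c=0$. So $m^{(n)}$
is I-realizable, by \eqref{interior}.

\pt (b) If $\sigma$ realizes $m^{(n)}$ then $\mu$ exists. If $\sigma\ne\mu$
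then $m_{2k}>h(F)$ by Lemma~\ref{extremal}, and $\ind\supp\mu\ge2k$ by the
uniqueness argument just used. For the converse, a polynomial of degree at
most $n$ which is nonnegative on $F$ has degree at most $2k$, so the argument
following \eqref{LQ} applies with $2k$ in place of $n$.
\end{proof}

\begin{remark}\label{minpoly}
Take $F=\Z$ in (a), suppose that $m^{(n-1)}$ is I-realizable on $\N_0$, and
define the $\zeta_i$ by \eqref{greedy} with $Z=\supp\mu$. There are exactly $k$
of them, since $\ind\supp\mut\ge n$. The polynomial
\[
 P_n^{(m)}(x)=x^\eps\prod_{i=1}^k(x-\zeta_i)(x-\zeta_i-1)
\]
lies in $\mathcal P_n$ and vanishes on $\supp\mut$. By the identity
\eqref{LQ}, it is a minimizing polynomial in the sense of \cite{IKLS}.
\end{remark}

\section{Realizability on sets with finitely many gaps}\label{gaps}

When the gaps are finite in number and known, no rounding is needed.

\begin{theorem}\label{finite}
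Let $F$ be an admissible set with $N$ given gaps. If $h(F)<\infty$ then there
is a principal measure on $F$. One can construct it, or find that
$h(F)=\infty$, with $O\bigl(k(N+k)(N+k^2)\bigr)$ algebraic operations.
\end{theorem}

\subsection{Proof of Theorem~\ref{finite}}\label{sweep}

We construct principal measures of orders $0,1,\ldots,k$ in turn, starting
with the zero measure. Let $1\le j\le k$. Suppose that $\mu'$ is principal of
order $j-1$, and that $L(Q)>0$ for all nonzero $Q$ of degree less than $2j-2$
which are nonnegative on $F$. Let $P$ be a polynomial of $\mu'$.

If $L(P)\le0$, any measure on $F$ representing $L$ is supported on the zeros
of $P$ and so equals $\mu'$. We then test whether $\mu'$ represents $L$, and
stop. Suppose that $L(P)>0$. If $Q\ge0$ on $F$ and $\deg Q=2j-2$, the leading
coefficient $c$ of $Q$ is positive and $L(Q)=cL(P)+\int Q\,d\mu'>0$. No
polynomial of odd degree is nonnegative on $F$, so
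\begin{equation}\label{strict}
 L(Q)>0\quad\text{for all $Q\ne0$ with $\deg Q<2j$ and $Q\ge0$ on $F$.}
\end{equation}

On polynomials of degree at most $2j-1$ define
\[
 L_t(g)=L(g)+t\cdot(\text{coefficient of $x^{2j-1}$ in $g$}).
\]
We will follow a principal measure $\mu_t$ of order $j$ for $L_t$ as $t$
increases from $-\infty$ to $0$, with the convention $\mu_{-\infty}=\mu'$. By
\eqref{strict}, the support of such a $\mu_t$ cannot be covered by fewer than
$j$ blocks, nor that of $\mu_{-\infty}$ by fewer than $j-1$.

\pt\textbf{Step 1: one stretch of the path.} Suppose that $\mu_s$ is known,
with $-\infty\le s<0$. Let $\pi$ be the product of the quadratics of the
two-point blocks in the greedy cover of $\supp\mu_s$, and write
$\deg\pi=2(j-f)$. The cover has $f$ one-point blocks if $s$ is finite, and
$f-1$ if $s=-\infty$. None of these is a zero of $\pi$ or the left endpoint of
a gap.

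By \eqref{strict}, the form $L(\pi g^2)$ is positive definite for $\deg g<f$.
Hence there is a unique monic $q_t$ of degree $f$ with $L_t(\pi q_tg)=0$ for
$\deg g<f$. If $f\ge1$ and $p$ is the monic orthogonal polynomial of degree
$f-1$ for this form, then
\[
 q_t=q_0-\frac{t}{L(\pi p^2)}\,p .
\]
The zeros of $q_0$ and $p$ interlace. So the zeros of $q_t$ are real, simple
and strictly increasing in $t$; as $t\to-\infty$ the least tends to $-\infty$
and the others tend to the zeros of $p$. If $s$ is finite, the measure
$\pi\mu_s$ is supported on the $f$ one-point blocks, so these are the zeros of
$q_s$. If $s=-\infty$, the one-point blocks are for the same reason the zeros
of $p$. In both cases, for $t$ just above $s$ the zeros of $q_t$ lie in $F$ and
are not zeros of $\pi$. This persists until one of them reaches the left
endpoint of a gap.

For such $t$ put $\omega_t=\pi q_t$, and give each zero $z$ of $\omega_t$ the
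weight
\begin{equation}\label{weights}
 w_t(z)=\frac{L_t\bigl(\omega_t/(x-z)\bigr)}{\omega_t'(z)} .
\end{equation}
Division with remainder by $\omega_t$ shows that the resulting signed measure
$\mu_t$ represents $L_t$ to degree $2j-1$. The weight at a zero $y$ of $q_t$ is
positive, by \eqref{strict} applied to $\pi q_t^2/(x-y)^2$.

Let $e$ be a zero of $\pi$. Then $w_t(e)\to\mu_s(\{e\})$ as $t\downarrow s$.
For finite $s$ this is continuity of \eqref{weights}. For $s=-\infty$ we have
$f\ge1$, so $L_t$ may be replaced by $L$ in \eqref{weights}, and the limit is
$L(\pi p/(x-e))/(\pi p)'(e)=\mu'(\{e\})$. Next fix $t_0$ and put
$g=\pi q_{t_0}^2/(x-e)$. Differentiating $\int g\,d\mu_t=L(g)+t$ at $t_0$ gives
\[
 \dot w_{t_0}(e)\,\pi'(e)\,q_{t_0}(e)^2=1 .
\]
If $e$ is the right point of its block then $\pi'(e)>0$, so $w_t(e)$ increases
and is positive. If $e$ is the left point then $\mu_s(\{e\})>0$ by
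\eqref{greedy}, so $w_t(e)>0$ for $t$ just above $s$.

Let $s'$ be the first $t>s$ at which $t=0$ or one of the following occurs:
\begin{enumerate}
\item[(i)] $q_t(a)=0$ for the left endpoint $a$ of some gap;
\item[(ii)] $L_t(\omega_t/(x-a))=0$ for the left point $a$ of one of the blocks
defining $\pi$.
\end{enumerate}
These are finitely many affine equations in $t$, none of which holds just
above $s$, so $s'$ is well defined. We have shown that $\mu_t$ is principal for
$s<t<s'$. Its greedy cover consists of the blocks defining $\pi$ and the zeros
of $q_t$. The total mass is always $L(1)$, so along a sequence $t\uparrow s'$
the measures converge to a principal measure $\mu_{s'}$ for $L_{s'}$. Since its
support needs $j$ blocks, $q_{s'}$ and $\pi$ have no common zero, and
$\mu_{s'}$ is again given by \eqref{weights}. If $s'<0$ we begin a new stretch
at $s'$.

\pt\textbf{Step 2: the number of stretches.} For finite $t$ let
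$\zeta_1(t)<\cdots<\zeta_j(t)$ be given by \eqref{greedy} with
$Z=\supp\mu_t$. We claim that for $t<t'$,
\begin{equation}\label{interlace}
 \zeta_i(t)\le\zeta_i(t')\quad(i\le j),\qquad
 \zeta_i(t')\le\zeta_{i+1}(t)\quad(i<j).
\end{equation}
Group the atoms of $\tau=\mu_{t'}-\mu_t$ into maximal strings of consecutive
atoms of equal sign, and let $d$ be the number of strings. There is a
polynomial $g$ of degree $d-1$, with one zero between each two consecutive
strings, which has the sign of $\tau$ at every atom. Then $\int g\,d\tau>0$, and
since $\tau$ annihilates all polynomials of degree at most $2j-2$, we get
$d\ge2j$. On the other hand, each negative string meets a block of the greedy
cover for $\mu_t$. No block meets two negative strings, because no point of $F$
lies between the points of a block. The same holds for positive strings and
$\mu_{t'}$. So there are exactly $j$ strings of each sign. The last is positive,
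as $\int g\,d\tau$ is $t'-t$ times the leading coefficient of $g$.

Thus there are points $x_1<x_1'<\cdots<x_j<x_j'$ with $x_i$ in the $i$th block
for $\mu_t$ and $x_i'$ in the $i$th block for $\mu_{t'}$. It follows that
$\zeta_i(t)<\zeta_i(t')^+$ and $\zeta_i(t')<\zeta_{i+1}(t)^+$, which gives
\eqref{interlace}.

A stretch with $s'<0$ ends with a pair $(i,a)$, where $a$ is the left endpoint
of a gap. In case (i), $\zeta_i(t)$ increases strictly to $a$ as $t\uparrow s'$.
In case (ii), $\zeta_i(t)=a$ during the stretch and $\zeta_i(s')\ne a$. As
$\zeta_i$ is nondecreasing, each pair occurs at most twice. Moreover $a$ lies in
the closed interval $I_i$ spanned by the values of $\zeta_i$, and
$\sup I_i\le\inf I_{i+1}$ by \eqref{interlace}. So at most $N+j$ pairs occur,
and $t=0$ is reached after at most $2(N+j)+1$ stretches. The measure $\mu_0$ is
principal of order $j$ for $L$. Together with \eqref{strict}, this completes
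the induction.

\pt\textbf{Step 3: the cost.} Sort the gaps once. In each stretch, $\pi$, the
numbers $L(\pi x^i)$, the polynomials $p$ and $q_0$ (from the three-term
recurrence), and the weights at $s'$ take $O(j^2)$ operations. Locating the
atoms among the gaps takes $O(N+j)$. Equation (i) has to be solved only for the
first left endpoint to the right of each zero, so there are $O(j)$ equations
in all, each costing $O(j)$. Summing over the stretches and over $j\le k$ gives
the stated bound.\qed

\subsection{Passing to infinitely many gaps}\label{infinite}

Let $F$ now be any admissible set. Put $F_0=\R$ and carry out the following
round for $r=0,1,\ldots$\,.
\begin{enumerate}
\item Find the principal measure $\nu_r$ on $F_r$ by Theorem~\ref{finite}. If
there is none, stop: $h(F)=\infty$.
\item Examine each atom of $\nu_r$ which is not an endpoint of a gap of $F_r$,
to find whether it lies in a gap of $F$, and if so in which.
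\item If no gap is found, stop: $\nu_r$ is principal on $F$. Otherwise remove
all the gaps found from $F_r$, to obtain $F_{r+1}$.
\end{enumerate}
Both conclusions are correct because every gap of $F_r$ is a gap of $F$.

\begin{lemma}\label{rounds}
If round $r$ reaches step 2, then $r\le k$ and at most $k-r$ atoms are
examined in it.
\end{lemma}

\begin{proof}
Let $P$ be a polynomial of $\nu_r$ on $F_r$, and let $s<r$. The measure
$\nu_r$ is supported in $F_{s+1}$ while $\nu_s$ is not, so
$h(F_s)<h(F_r)$ by Lemma~\ref{extremal}(a). By \eqref{diff},
$\int P\,d\nu_s<0$. Hence $\nu_s$ has an atom in a gap whose quadratic is one of
those defining $P$. That gap was removed in round $s$ exactly. So at least $r$
of the at most $k$ blocks defining $P$ have two points, and only the one-point
blocks can be examined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
By Lemma~\ref{rounds} the procedure stops, at the latest in round $k$. If
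$h(F)<\infty$ it can only stop in step~3.
\end{proof}

\section{Realizability on $\N_0$ and on $\Z$}\label{lattice}

We can now state the main result.

\begin{theorem}\label{main}
Let $K$ be $\N_0$ or $\Z$, let $n\ge2$, and let $k=\lfloor n/2\rfloor$.
\pt (a) The procedure of Section~\ref{procedure} decides, for every
$m\in\R^n$, whether $m$ is realizable on $K$. It takes at most $k$ integer parts
and uses $O(n^{13/2})$ algebraic operations. If $K=\N_0$ and $m^{(n-1)}$ is
I-realizable, it also yields $P_n^{(m)}$.
\pt (b) Let $W\subset\R^n\times\R^r$ be a semialgebraic set such that $m$ is
realizable on $K$ if and only if $(m,z)\in W$ for some $z\in\Z^r$. Then
$r\ge k$. In particular, realizability cannot be decided with a bounded number
of semialgebraic operations and fewer than $k$ integer parts.
\end{theorem}

On the lattice, one integer part reveals all the gaps near a point. It is
therefore enough to take integer parts of points which are known to be close
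to the atoms of the principal measure. We first show how to find such a point.

\subsection{Choosing a node}

Let $\rho$ be the least positive integer with $\rho^2>k$. A \emph{unit
interval} is an interval $(a,a+1)$ with $a\in\Z$.

\begin{proposition}\label{near}
Let $\mu$ be principal on $\Z$. Let $F$ be obtained from $\R$ by removing
finitely many unit intervals, and let $\nu$ be principal on $F$. Let $Y$ be a
nonempty set of atoms of $\nu$, which includes every atom within $\rho/2$ of
the midpoint of a unit interval contained in $F$. If $y\in Y$ maximizes
\[
 H(y)=h\bigl(F\setminus(y-\rho,y+\rho)\bigr)\in[0,\infty]
\]
over $Y$, then $\mu$ has an atom in $(y-\rho,y+\rho)$.
\end{proposition}

\begin{proof}
Suppose not. Then $\mu\ne\nu$, and $\mu$ competes in the infimum defining
$H(y)$, so
\begin{equation}\label{Hbound}
 H(y')\le H(y)\le h(\Z)\qquad\text{for all }y'\in Y.
\end{equation}
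Write a polynomial of $\mu$ as
\[
 P(x)=A(x)\prod_{i=1}^d\Bigl((x-c_i)^2-\frac14\Bigr),
\]
where $\{c_i-\frac12,c_i+\frac12\}$, $1\le i\le d$, are those of its blocks
which are not blocks of $F$. Then $A\ge0$ on $F$, $A>0$ at the atoms
$c_i\pm\frac12$, and $A=0$ at all other atoms of $\mu$. We have $1\le d\le k$,
since for $d=0$ the measure $\mu$ would be principal on $F$ and equal to $\nu$.

Let $J_i=(c_i-\rho/2,c_i+\rho/2)$. For each $i$ there is a measure $\sigma_i$ on
$F\setminus J_i$ which represents $L$ and has
$\int x^{2k}d\sigma_i\le h(\Z)$. Indeed, if $\nu$ has no atom in $J_i$, take
$\sigma_i=\nu$. If it has an atom $y'\in J_i$, then $y'\in Y$ and
$J_i\subset(y'-\rho,y'+\rho)$; by \eqref{Hbound} we may take the principal
measure on $F\setminus(y'-\rho,y'+\rho)$.

The polynomial
\[
 Q_i(x)=A(x)\Bigl((x-c_i)^2-\frac{\rho^2}4\Bigr)\prod_{l\ne i}(x-c_l)^2
\]
is monic of degree $2k$ and nonnegative on $F\setminus J_i$. Therefore
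\begin{equation}\label{Qi}
 \int Q_i\,d\mu=\int Q_i\,d\sigma_i+h(\Z)-\int x^{2k}d\sigma_i\ge0 .
\end{equation}
On the other hand, for $x\in\Z$,
\[
 \sum_{i=1}^dQ_i(x)=A(x)\prod_{l=1}^d(x-c_l)^2\,
 \Bigl(d-\frac{\rho^2}4\sum_{i=1}^d\frac1{(x-c_i)^2}\Bigr).
\]
At the atoms $c_i\pm\frac12$ the last factor is at most $k-\rho^2<0$, and at the
other atoms of $\mu$ the sum vanishes. So $\sum_i\int Q_i\,d\mu<0$,
contradicting \eqref{Qi}.
\end{proof}

\subsection{The procedure}\label{procedure}

Take $L(g)=L_{x^\eps g}(m)$ if $K=\N_0$ and $L(g)=L_g(m)$ if $K=\Z$. Begin with
$r=0$. When integers $z_1,\ldots,z_r$ have been found, put
\[
 G_r=\Z\cup\{x\in\R\mid |x-z_i|\ge4\rho\text{ for all }i\le r\}
\]
and proceed as follows.
\begin{enumerate}
\item Find the principal measure $\nu_r$ on $G_r$. If there is none, stop: $m$
is not realizable.
\item Let $Y_r$ be the set of atoms $y$ of $\nu_r$ with $|y-z_i|>3\rho$ for all
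$i\le r$. If $Y_r$ is empty, stop and apply Theorem~\ref{reduce} with $F=\Z$ and
$\mu=\nu_r$.
\item If $Y_r$ is not empty and $r=k$, stop: $m$ is not realizable.
\item Otherwise let $y_{r+1}$ be the least $y\in Y_r$ at which
$h\bigl(G_r\setminus(y-\rho,y+\rho)\bigr)$ is maximal. Put
$z_{r+1}=\lfloor y_{r+1}\rfloor$ and continue with $r+1$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Step 1 is correct because $\Z\subset G_r$. If $Y_r$ is empty then all atoms of
$\nu_r$ are integers. Since the gaps of $G_r$ are gaps of $\Z$, $\nu_r$ is then
principal on $\Z$. So step~2 is correct, and Remark~\ref{minpoly} gives
$P_n^{(m)}$.

To justify step 3, suppose that $Y_k\ne\emptyset$ and that $m$ is realizable.
By Theorem~\ref{exist} there is a principal measure $\mu$ on $\Z$. Define
$y_{k+1}$ as in step~4. The midpoint of a unit interval contained in $G_r$ is at
distance more than $4\rho$ from $z_1,\ldots,z_r$, so Proposition~\ref{near}
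applies to $G_r$ and $Y_r$ for $0\le r\le k$. It gives atoms
$x_1,\ldots,x_{k+1}$ of $\mu$ with $|x_i-y_i|<\rho$. For $i\le k$ we have
$|x_i-z_i|\le\rho$, because $x_i$, $z_i$ and $\rho$ are integers. Hence for $l>i$,
\[
 |x_l-x_i|\ge|y_l-z_i|-|x_l-y_l|-|x_i-z_i|>\rho>1 .
\]
These $k+1$ atoms cannot be covered by $k$ blocks of $\Z$, a contradiction.

The only integer parts taken are $z_1,\ldots,z_k$. Theorem~\ref{finite} is used
$O(k^2)$ times, on sets with at most $8\rho k+1=O(k^{3/2})$ gaps, and each use
costs $O(k^{9/2})$ operations.
\end{proof}

\begin{remark}
(a) For $K=\N_0$, $m_1>0$ and $n=2,3$ the one integer part is
$\lfloor m_1\rfloor$ or $\lfloor m_2/m_1\rfloor$, as in \eqref{PY} and
\cite[Section~5]{IKLS}. For $n=4,5$ two suffice, instead of four. For $n\le9$
only equations of degree at most four are solved.

\pt (b) For $n\ge4$ the extraction of zeros cannot simply be left out. For a
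positive integer $a$, the measure
$\frac12(\delta_{a-\sqrt a}+\delta_{a+\sqrt a})$ is determined by its first four
moments, and all its moments are integer polynomials in $a$. They are
realizable on $\N_0$ exactly when $a$ is a square. By \cite{MST}, squares cannot
be recognized with a bounded number of arithmetic operations, comparisons and
integer parts, starting from the constants $0$ and $1$.
\end{remark}

\subsection{Proof of Theorem~\ref{main}(b)}

If $K=\Z$ and $n$ is odd, projecting away $m_n$ gives a semialgebraic set with
the same property for $n-1$. So we may assume that $K=\N_0$ or that $n$ is even.
We use standard facts on the dimension of semialgebraic sets
\cite[Section~2.8]{BCR}. For $a\in\R^k$ and $z\in\R^r$ put
\begin{gather*}
 P_a(x)=x^\eps\prod_{i=1}^k(x-a_i)(x-a_i-1),\\
 \Pi_a=\{m\mid L_{P_a}(m)=0\},\qquad W_z=\{m\mid(m,z)\in W\}.
\end{gather*}
Only finitely many $a$ give the same hyperplane $\Pi_a$. Let $T$ be the set of
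$(z,a)\in\R^r\times\R^k$ for which $\Pi_a\cap\partial W_z$ has nonempty interior
in $\Pi_a$. It is semialgebraic by the Tarski--Seidenberg theorem. For fixed
$z$, the boundary $\partial W_z$ lies in the zero set of a nonzero polynomial,
and this zero set contains only finitely many hyperplanes. Thus $T$ has finite
fibers over $\R^r$, and $\dim T\le r$.

Now let $a\in\Z^k$ satisfy $a_1\ge1$ and $a_{i+1}\ge a_i+2$. Then $P_a$ is
nonnegative on $K$ and has $n$ distinct zeros in $K$. The moment vectors of
probability measures on these zeros fill an $(n-1)$-dimensional simplex in
$\Pi_a$. The countably many semialgebraic sets $W_z$, $z\in\Z^r$, cover this
simplex, so one of them contains a nonempty relatively open subset of $\Pi_a$.
All points of this $W_z$ are realizable and so satisfy $L_{P_a}(m)\ge0$. Hence
$W_z\cap\Pi_a\subset\partial W_z$ and $(z,a)\in T$. No nonzero polynomial
vanishes at all these $a$, so the projection of $T$ to $\R^k$ has dimension $k$.
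Therefore $k\le\dim T\le r$.

Finally, a procedure with a bounded number of semialgebraic steps has finitely
many branches, and $z=\lfloor y\rfloor$ means that $z\in\Z$ and $z\le y<z+1$.
If each branch takes at most $r$ integer parts, the accepting branches
together define a set $W$ as in the statement.\qed

\section{Realizability on a general closed set}\label{closed}

Let $K$ be any unbounded closed set with $0\in K\subset\R_+$. Extending the
notation of \cite[Section~8]{IKLS}, for $y\ge0$ we put
\[
 l(y)=\max K\cap[0,y],\qquad u(y)=\inf K\cap(y,\infty).
\]
A \emph{rounding} is one evaluation of the pair $(l(y),u(y))$. We consider
deterministic procedures which learn about $K$ only through roundings.

\begin{theorem}\label{general}
Let $n\ge2$ and $k=\lfloor n/2\rfloor$.
\pt (a) With at most $k(k+1)/2$ roundings and $O(n^6)$ algebraic operations one
can decide whether $m^{(n-1)}$ is realizable on $K$ and, if so, find the least
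$m_n$ for which $m^{(n)}$ is realizable. This decides the realizability of
$m^{(n)}$ when $m^{(n-1)}$ is known to be I-realizable. Without that knowledge,
at most $n$ more roundings decide it.
\pt (b) There is an $m\in\R^n$ with the following property. Every procedure
which decides the realizability of $m$, on all infinite discrete $K$ on which
$m^{(n-1)}$ is I-realizable, uses at least $k(k+1)/2$ roundings on one of these
sets. This holds whatever computations it makes between roundings.
\end{theorem}

\begin{proof}
(a) Apply the procedure of Section~\ref{infinite} to $F=K\cup(-\infty,0]$ and
$L(g)=L_{x^\eps g}(m)$. Examining an atom takes at most one rounding, so by
Lemma~\ref{rounds} there are at most $k+(k-1)+\cdots+1$ roundings.
Theorem~\ref{finite} is used at most $k+1$ times, with $N\le k^2$. The
assertions now follow from Theorem~\ref{reduce}(a). If the index in
\eqref{crit} is needed, it is determined by the values of $u$ at the at most
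$n$ atoms of $\mut$.

\pt (b) We use Lemma~\ref{adversary} of the appendix, with $f=k$, $M=n$ and
$U=(\frac12,k+1)$. Let $\nu$ have atoms $1,\ldots,k$, and total mass $1$ if $n$
is even or $\frac14$ if $n$ is odd. Choose $L$ as in the lemma, with the same
total mass, and put $m_{i+\eps}=L(x^i)$ for $0\le i\le2k$. Let the adversary
answer until the procedure stops or has made $k(k+1)/2-1$ roundings.

Let $K^-$ consist of $0$, the endpoints of all cells, the atoms of $\sigma^-$,
and all integers to the right of $U$ and of the cells. Let
$K^+=K^-\cup\supp\sigma^+$. Both sets agree with all the answers. The measures
$x^{-\eps}\sigma^\pm$, completed to mass $1$ by an atom at $0$ when $n$ is odd,
realize $m^{(n)}$ on $K^+$ and $m^{(n-1)}$ on $K^-$, respectively. Since
$\sigma^-$ has at least $n$ atoms, $m^{(n-1)}$ is I-realizable on both sets, by
\eqref{interior}. But $x^\eps P\ge0$ on $K^-$ and $L_{x^\eps P}(m)<0$, so
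$m^{(n)}$ is not realizable on $K^-$. A correct procedure therefore cannot stop
without a further rounding.
\end{proof}

\appendix
\section{The adversary construction}

The adversary keeps a finite list of pairwise disjoint intervals $[a,b)$,
called \emph{cells}, and may add to it at any time. It must answer each query
$y$ with a cell of the list containing $y$. A query outside the existing cells
can always be answered with a new cell $[y,y+\eta)$, with $\eta$ as small as
desired. If $K$ contains all endpoints of cells and no interior point of a
cell, the answers are the true values of $[l(y),u(y))$.

In this appendix $L$ is a linear functional on the polynomials of degree at
most $2f$. It is \emph{positive definite} if $L(g^2)>0$ for all $g\ne0$ with
$\deg g\le f$. The idea is to put a comparatively long cell at the last Gauss
node to be examined. This moves the other nodes to places about which nothing
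has been learned.

\begin{lemma}\label{adversary}
Let $f,M\ge1$, let $\nu$ be a measure with exactly $f$ atoms, and let $U$ be an
open set containing them. Let $L$ be positive definite and sufficiently close
to $g\mapsto\int g\,d\nu$. Then, starting from any list of cells not meeting
$U$, the adversary can answer any sequence of fewer than $f(f+1)/2$ queries in
such a way that afterwards there are measures $\sigma^\pm$ and a monic
polynomial $P$ of degree $2f$ for which:
\pt (a) $\sigma^\pm$ are supported in $U$ and have no atom in the interior of a
cell, and $\sigma^-$ has at least $M$ atoms;
\pt (b) $\sigma^+$ represents $L$ to degree $2f$, and $\sigma^-$ to degree
$2f-1$;
\pt (c) $L(P)<0$, while $P\ge0$ outside $U$, on $\supp\sigma^-$, and at all
endpoints of cells.
\end{lemma}

\begin{proof}
We use induction on $f$. If $f=1$ there are no queries. Let $y$ be the atom of
$\nu$, choose $\delta>0$ with $[y-2\delta,y+2\delta]\subset U$, and put
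$P=(x-y)^2-\delta^2$. For $L$ close to $\nu$ we have $L(P)<0$. We may take for
$\sigma^+$ two equal atoms near $y$, and for $\sigma^-$ any measure on
$\{\delta\le|x-y|\le2\delta\}$ with at least $M$ atoms and the required mass
and mean.

Let $f\ge2$. Surround the atoms $y_1,\ldots,y_f$ of $\nu$ by open intervals
$U_j\subset U$ with disjoint closures, and fix compact intervals
$T_j\subset U_j$ of positive length. Let $p_{f-1}$ and $p_f$ be the monic
orthogonal polynomials of $L$, and put
\[
 g_t=(x-t)p_f-\beta p_{f-1},\qquad \beta=L(p_f^2)/L(p_{f-1}^2)>0 .
\]
This is the next orthogonal polynomial for an extension of $L$ to degree
$2f+1$. So its zeros are the $f+1$ atoms of a Gauss quadrature measure $\tau_t$
which represents $L$ to degree $2f$. They solve $t=x-\beta p_{f-1}/p_f$, and
hence are continuous and strictly increasing in $t$. As $L$ tends to $\nu$, we
have $\beta\to0$ and $g_t\to(x-t)\prod_i(x-y_i)$, uniformly for bounded $t$. We
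take $L$ so close to $\nu$ that, for every $j$ and every $t\in T_j$, $\tau_t$
has two atoms in $U_j$ and one in each other $U_i$.

\pt\textbf{First phase.} Say that a query \emph{touches} $U_j$ if it lies in
$\overline U_j$. The phase lasts until a query touches the last untouched
interval, or until the queries end. Before that moment, each new cell is
chosen of length at most $\eta$ and disjoint from the untouched intervals. The
inverse functions of the zeros of $g_t$, $t\in T_j$, are uniformly continuous.
So $\eta$ can be fixed in advance so small that, for each $j$, some $t\in T_j$
gives a measure $\tau_t$ with no atom in the closure of any of the fewer than
$f(f+1)/2$ new cells.

At the end of the phase, before any pending query is answered, some $U_j$
meets no cell; if a query is pending we take the $U_j$ which it touches. Fix
$t\in T_j$ as above and let $a<b$ be the atoms of $\tau=\tau_t$ in $U_j$. Then
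$\nu'=(x-a)(x-b)\tau$ is a measure with $f-1$ atoms. Let $U'$ be the open
$\delta$-neighborhood of these atoms, with $\delta$ so small that $U'$ lies in
$\bigcup_{i\ne j}U_i$ and meets no cell. For $b'\in(a,b)$ with $b-b'<\delta$ put
\[
 \pi=(x-a)(x-b'),\qquad L'(g)=L(\pi g)\quad(\deg g\le2f-2).
\]
The functional $L'$ is given by the measure $\pi\tau$, which has $f$ atoms. So
$L'$ is positive definite, and it tends to $\nu'$ as $b'\uparrow b$.

\pt\textbf{Lifting measures.} Let $\sigma'$ be a measure on $U'$ representing
$L'$ to degree $d$, where $d$ is $2f-3$ or $2f-2$. Define
\begin{equation}\label{lift}
 \sigma=\pi^{-1}\sigma'+c\,\delta_a+c'\delta_{b'},
\end{equation}
with $c$ and $c'$ chosen so that $\sigma$ agrees with $L$ on $1$ and $x$.
Division by $\pi$ shows that $\sigma$ agrees with $L$ to degree $d+2$. As
$\delta\to0$, any such $\sigma'$ converge weakly to $\nu'$, since each limit
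point is supported on the $f-1$ atoms of $\nu'$ and has the same moments up to
order $2f-3$. Hence $c$ and $c'$ tend to the weights of $\tau$ at $a$ and $b$.
We fix $\delta$ so small that $c,c'>0$ for all permitted $b'$ and $\sigma'$.

\pt\textbf{Second phase.} Now fix $b'$ so close to $b$ that the induction
hypothesis applies to $\nu'$, $U'$ and $L'$. The adversary adds the cell
$[a,b')$. It answers the pending query, if there is one, with a cell not
meeting $U'$. Either the queries have ended, or at least $f$ have been made and
fewer than $(f-1)f/2$ remain. The adversary answers the remaining ones by the
strategy for $L'$, obtaining two measures on $U'$ and a polynomial $\widehat P$.

Let $\sigma^\pm$ be the lifts \eqref{lift} of these measures, and let
$P=\pi\widehat P$. Then (a) and (b) hold, and $L(P)=L'(\widehat P)<0$. The
factor $\pi$ is negative only in the interior of the cell $[a,b')\subset U$. The
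factor $\widehat P$ is nonnegative outside $U'$, at all endpoints of cells, and
at the atoms of $\sigma^-$ in $U'$. This gives (c).
\end{proof}

\end{document}
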